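# Halving pseudolines and repeated generators in reduced words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simple arrangements of $n$ pseudolines with $\Omega(n^\gamma)$ halving crossings, where $\gamma=\log 612/\log 153=1.2755\ldots$. The largest exponent previously known, due to Holmsen and Lee, is $\log 26/\log 13=1.2702\ldots$. More generally, for $1\le k\le n/2$, some reduced word for the longest element of $S_n$ contains the generator $s_k$ at least $nk^{\gamma-1}/90$ times. The arrangements come from iterating a binary substitution of length $612$. The main step is to separate the images of different letters by monotone step functions.

2020 *Mathematics Subject Classification.* 52C30, 05E16.

## Introduction

A simple arrangement of $n$ pseudolines can be drawn as a wiring diagram, and so encoded by a reduced word for the longest element of $S_n$. The generator $s_k$ records a crossing with exactly $k-1$ pseudolines below it. Let $\mathcal M(k,n)$ be the largest number of occurrences of $s_k$ in such a word. When $n=2k$, these crossings are called *halving crossings*.

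The problem of counting halving crossings of straight lines goes back to Lovász [8] and to Erdős, Lovász, Simmons and Straus [2]. Dey [1] proved the upper bound $O(n^{4/3})$, which also holds for pseudolines [10, 11]. For straight lines, a power saving appears in [9], and Gu [4] has announced the bound $n^{1+o(1)}$. Neither result applies to pseudolines.

For a long time the best lower bounds had the form $ne^{\Omega(\sqrt{\log n})}$, obtained for pseudolines by Klawe, Paterson and Pippenger [6] and for lines by Tóth [12]. Holmsen and Lee [5] recently proved that $\mathcal M(n/2,n)=\Omega(n^{\log 26/\log 13})$. Our main result, Theorem 5.1.1, is that

$$\mathcal M(k,n)\ \ge\ \frac1{90}\,n\,k^{\gamma-1}\qquad(1\le k\le n/2),\qquad \gamma=\frac{\log 612}{\log 153}=1.2755\ldots$$

The exponent of [5] is therefore not optimal. We do not determine the true exponent, and the gap between $\gamma$ and $4/3$ remains open.

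We use the framework of [5]. The encoding by a moving token, the notion of a robust word, and the pairing of a substitution with a nonnegative linear map are all due to Holmsen and Lee. Applied twice, their substitution multiplies the length of a word by $676$ and the number of pseudolines by $169$. Ours multiplies them by $612$ and $153$, so it gains the same factor of $4$ at a lower cost. It is not built by composing substitutions, and the bounds by boxes used in [5] do not suffice to analyse it.

The paper is arranged as follows. Section 1 recalls robust words and converts them into reduced words. Section 2 gives a local test for robustness (Lemma 2.2.2). In Section 3 we define the substitution and prove that the image of one letter is robust (Proposition 3.3.1). Section 4 shows that the substitution preserves robustness (Theorem 4.4.1). The lower bounds are deduced in §5.1, and §5.2 lists two questions. All the finite verifications can be carried out by hand from Tables 1–3.

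## 1. Robust words

The definitions in §1.1 are those of [5], restated in terms of centres. In §1.2 we connect them with reduced words.

### 1.1 Basic definitions

We write $e_i$ for the unit vectors of $\mathbb Z^{\mathbb Z}$. For a binary word $w$, let $\overline w$ be its complement and $w^{\rm rev}$ its reversal.

**Definition 1.1.1.** A *state* is a finitely supported vector $v\in\mathbb Z^{\mathbb Z}$ with exactly one odd coordinate. The index of this coordinate is the position of the *token*.

The letter $1$ moves the token up by one, and the letter $0$ moves it down by one. If the token crosses the edge $\{q,q+1\}$, in either direction, then $v$ is replaced by $v-e_q+e_{q+1}$. This *step* is *incident* with $q$ and $q+1$.

Reading a word from an initial state produces a *run*. A *visit* to $p$ is a moment at which the token is at $p$.

**Definition 1.1.2.** A step changes two coordinates, and each of them is odd either before or after the step. The *centre* $z$ of the step takes these two odd values and agrees with the state elsewhere. The *square* of the step is the smallest box with even corners that contains $z$. It contains the states before and after the step.

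**Definition 1.1.3.** Let $s<s'$ be steps with centres $z,z'$. The index $i$ *rises* if $z'_i>z_i$, or if $z'_i=z_i$ is odd. It *falls* if $z'_i<z_i$, or if $z'_i=z_i$ is odd.

A *conflict* is a pair $i<j$ such that $i$ rises and $j$ falls. A run is *robust* if no two of its steps have a conflict. This does not depend on the initial state, so we also speak of robust words.

Equivalently, $i$ rises if some point of the later square has a larger $i$th coordinate than some point of the earlier square, and similarly for falling. We will often use the fact that $i$ does not fall if $z_i\le\theta\le z'_i$ for an even integer $\theta$. The corresponding fact holds for rising.

**Example 1.1.4.** The word $01110$ is not robust. When it is read from $e_1$, its first and last centres are $(-1,1,0,0)$ and $(-2,2,-1,1)$ in coordinates $0,\dots,3$. So $(1,2)$ is a conflict.

**Remark 1.1.5.** There are two symmetries.

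- *Reflection* replaces each state $(v_i)$ by $(-v_{-i})$. It turns a run of $w$ into a run of $\overline w$, and a conflict $(i,j)$ into $(-j,-i)$.
- *Time reversal* reads the states backwards and negates them. It turns a run of $w$ into a run of $\overline{w^{\rm rev}}$, and preserves conflicts.

### 1.2 Reduced words

Call a sequence $A_0,\dots,A_m$ of distinct $k$-subsets of a totally ordered set *separated* if, for $a<b$, every element of $A_a\setminus A_b$ is smaller than every element of $A_b\setminus A_a$. This is the strong separation of Leclerc and Zelevinsky [7]. The next lemma is known [3, 5, 7], and we include a proof for completeness.

**Lemma 1.2.1.** *If $\{1,\dots,n\}$ has a separated sequence of $m+1$ subsets of size $k$, then $\mathcal M(k,n)\ge m$.*

*Proof.* Start with the list $1,2,\dots,n$. For $b=0,\dots,m$ in turn, move the elements of $A_b$ to the front, keeping the relative order within $A_b$ and within its complement.

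Suppose that $x<y$ become inverted at stage $a$, so that $y\in A_a$ and $x\notin A_a$. To undo this at a later stage $b$, we would need $x\in A_b$ and $y\notin A_b$, which contradicts separation. The lists therefore form a chain in the weak order.

Extend this chain to a maximal one. The set formed by the first $k$ entries changes at least $m$ times, and only $s_k$ can change it. ∎

**Lemma 1.2.2.** *Suppose that a robust run has $m$ steps, and that all its states lie in a box $[0,u]$. Let $r$ be the coordinate sum of the initial state. Then a set of size $\sum_i u_i$ has a separated sequence of $m+1$ subsets of size $r$.*

*Proof.* Order the pairs $(i,h)$ with $1\le h\le u_i$ lexicographically. To a state $v$, associate the set $\{(i,h):h\le v_i\}$. These sets have size $r$. They are distinct, because each step increases $\sum_i iv_i$.

Between any two states, every coordinate that decreases has a smaller index than every coordinate that increases. This is clear for consecutive states. For other pairs it follows from robustness, applied to the first and last steps between them. ∎

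## 2. Conflicts

We now collect some facts about arbitrary runs. Throughout, $s<s'$ are steps with centres $z,z'$.

### 2.1 Minimal conflicts and repeated visits

A conflict $(i,j)$ between $s$ and $s'$ is *minimal* if $j-i$ is as small as possible for these two steps.

**Lemma 2.1.1.** *Let $(i,j)$ be a minimal conflict between $s$ and $s'$.*

(i) *If $i<m<j$, then $z_m=z'_m$, and this number is even.*

(ii) *If $i\le m\le j$, then one of the steps $s,s+1,\dots,s'$ is incident with $m$.*

*Proof.* By minimality, an index strictly between $i$ and $j$ neither rises nor falls. This gives (i).

If (ii) fails, the token stays on one side of $m$. If it stays below $m$, then coordinate $j$ is constant and even, so $j$ does not fall. If it stays above $m$, then $i$ does not rise. ∎

The following lemma is contained in the proof of [5, Proposition 3.5].

**Lemma 2.1.2.** *In a robust run, consider the visits to $p$ at which coordinate $p$ has a given value $h$. Let $u$ and $u'$ be the states at two consecutive such visits. Then the step leaving the first visit and the step entering the second have the same letter, and*

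$$u'_{p+1}\ge u_{p+1}+2,\qquad u'_{p-1}\le u_{p-1}-2 .$$

*Proof.* Between the two visits, coordinate $p$ stays on one side of $h$. So one of the two steps lowers it and the other raises it, which forces their letters to agree.

Both centres have coordinate $p$ equal to the odd number $h$. Hence $p$ rises, and so $p+1$ does not fall. The centres have coordinate $p+1$ equal to $u_{p+1}+1$ and $u'_{p+1}$ if the letter is $1$, and equal to $u_{p+1}$ and $u'_{p+1}-1$ if it is $0$. As $u_{p+1}$ and $u'_{p+1}$ are even, the first inequality follows. The second follows by reflection. ∎

### 2.2 A local test

Fix an index $m$. An *ascent* at $m$ is a maximal interval of steps during which the token is at most $m$. A *descent* at $m$ is a maximal interval of steps during which the token is at least $m$. Every step belongs to exactly one of these.

During an ascent, coordinate $m$ increases weakly through an interval $[x_1,x_2]$, and coordinate $m+1$ has a constant even value $\eta$. During a descent, coordinate $m$ decreases weakly through an interval $[x_1,x_2]$, and coordinate $m-1$ has a constant even value $\eta$.

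**Definition 2.2.1.** A run is *clear above $m$* if, for every ascent at $m$,

- every earlier step with $z_m\le x_2$ has $z_{m+1}\le\eta$, and
- every later step with $z_m\ge x_1$ has $z_{m+1}\ge\eta$.

It is *clear below $m$* if, for every descent at $m$,

- every earlier step with $z_m\ge x_1$ has $z_{m-1}\ge\eta$, and
- every later step with $z_m\le x_2$ has $z_{m-1}\le\eta$.

**Lemma 2.2.2.** *A run that is clear above $m$ has no minimal conflict $(i,j)$ with $j=m+1$. A run that is clear below $m$ has none with $i=m-1$.*

*Proof.* By reflection, it is enough to prove the first statement. Suppose that $s<s'$ have such a conflict. Then $z'_m\ge z_m$, either because $i=m$ or by Lemma 2.1.1(i).

Suppose that $s$ and $s'$ lie in the same descent, so that $z'_m=z_m$. If this value is even, then no step from $s$ to $s'$ is incident with $m$, contrary to Lemma 2.1.1(ii). If it is odd, then $s$ and $s'$ enter and leave one visit to $m$. In that case $z'_{m+1}=z_{m+1}+2$, so $m+1$ does not fall.

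In all other cases, there is an ascent that contains $s$, contains $s'$, or lies between them, and that satisfies $z_m\le x_2$ and $x_1\le z'_m$. Indeed, if $s$ or $s'$ lies in an ascent, we take that one. Otherwise we take the first ascent after $s$ with $x_2\ge z_m$. Clearness now gives $z_{m+1}\le\eta\le z'_{m+1}$, so again $m+1$ does not fall. ∎

## 3. The substitution

In §3.1 we define the word $S$ that will replace the letter $1$. Its run is bounded in §3.2 and shown to be robust in §3.3.

### 3.1 The word $S$

**Definition 3.1.1.** For even $a\ge2$ and odd $b\ge3$, define the *blocks*

$$R_a=(10)^{a/2},\qquad L_a=(01)^{a/2},\qquad U_b=101\,(1001)^{(b-3)/2}\,101,\qquad D_b=\overline{U_b}.$$

If the token starts at $m$, their effects are as follows.

| block | final position | change of state |
|---|---|---|
| $R_a$ | $m$ | $a(e_{m+1}-e_m)$ |
| $L_a$ | $m$ | $a(e_m-e_{m-1})$ |
| $U_b$ | $m+2$ | $b(e_{m+2}-e_m)$ |
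| $D_b$ | $m-2$ | $b(e_m-e_{m-2})$ |

**Remark 3.1.2.** Within a block, each coordinate of each centre lies between the values of that coordinate before and after the block, with two exceptions.

- In $U_b$, coordinate $m+1$ lies in $[y,y+4]$, where $y$ is its initial value.
- In $D_b$, coordinate $m-1$ lies in $[y-4,y]$, where $y$ is its initial value.

**Definition 3.1.3.** Put

$$G=R_2L_2\;D_3L_2U_5\;R_4\;D_5L_4R_4L_4U_7\;R_4L_4R_4\;D_5L_2U_3\;L_4,$$

$$P=U_9R_8D_9\;L_4R_4\;D_9L_8U_9\;R_4L_4,$$

$$S=G\;\,U_{13}R_4D_5U_5\;R_4L_4\;\,P^3\;\,U_5D_5L_4U_{13}\;\,G^{\rm rev}.$$

The words $G$ and $P$ have lengths $96$ and $104$, so $S$ has length $612$. Reversal fixes $U_b$ and $D_b$ and interchanges $R_a$ with $L_a$. It follows that $S$ is a palindrome.

**Remark 3.1.4.** In this notation, the substitution of [5] sends $1$ to $L_4U_9R_4$. Our word $P$ is a cyclic shift of the image of $1001$ under that substitution.

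We run $S$ with the token starting at $0$. Tables 1 and 2 list, after each block, the position of the token and the change in each coordinate since the start of $S$.

**Table 1.** The word $G$.

| block | token | $-3$ | $-2$ | $-1$ | $0$ | $1$ |
|---|---|---|---|---|---|---|
| $R_2$ | 0 | 0 | 0 | 0 | −2 | 2 |
| $L_2$ | 0 | 0 | 0 | −2 | 0 | 2 |
| $D_3$ | −2 | 0 | −3 | −2 | 3 | 2 |
| $L_2$ | −2 | −2 | −1 | −2 | 3 | 2 |
| $U_5$ | 0 | −2 | −6 | −2 | 8 | 2 |
| $R_4$ | 0 | −2 | −6 | −2 | 4 | 6 |
| $D_5$ | −2 | −2 | −11 | −2 | 9 | 6 |
| $L_4$ | −2 | −6 | −7 | −2 | 9 | 6 |
| $R_4$ | −2 | −6 | −11 | 2 | 9 | 6 |
| $L_4$ | −2 | −10 | −7 | 2 | 9 | 6 |
| $U_7$ | 0 | −10 | −14 | 2 | 16 | 6 |
| $R_4$ | 0 | −10 | −14 | 2 | 12 | 10 |
| $L_4$ | 0 | −10 | −14 | −2 | 16 | 10 |
| $R_4$ | 0 | −10 | −14 | −2 | 12 | 14 |
| $D_5$ | −2 | −10 | −19 | −2 | 17 | 14 |
| $L_2$ | −2 | −12 | −17 | −2 | 17 | 14 |
| $U_3$ | 0 | −12 | −20 | −2 | 20 | 14 |
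| $L_4$ | 0 | −12 | −20 | −6 | 24 | 14 |

**Table 2.** The part of $S$ between $G$ and $G^{\rm rev}$. The starred rows form the first copy of $P$. Each further copy repeats them, shifted by another $(-8,-10,-8,0,8,10,8)$.

| block | token | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|---|---|
| $U_{13}$ | 2 | −6 | 11 | 14 | 13 | 0 | 0 | 0 |
| $R_4$ | 2 | −6 | 11 | 14 | 9 | 4 | 0 | 0 |
| $D_5$ | 0 | −6 | 6 | 14 | 14 | 4 | 0 | 0 |
| $U_5$ | 2 | −6 | 1 | 14 | 19 | 4 | 0 | 0 |
| $R_4$ | 2 | −6 | 1 | 14 | 15 | 8 | 0 | 0 |
| $L_4$ | 2 | −6 | 1 | 10 | 19 | 8 | 0 | 0 |
| ∗ $U_9$ | 4 | −6 | 1 | 10 | 10 | 8 | 9 | 0 |
| ∗ $R_8$ | 4 | −6 | 1 | 10 | 10 | 8 | 1 | 8 |
| ∗ $D_9$ | 2 | −6 | 1 | 10 | 1 | 8 | 10 | 8 |
| ∗ $L_4$ | 2 | −6 | 1 | 6 | 5 | 8 | 10 | 8 |
| ∗ $R_4$ | 2 | −6 | 1 | 6 | 1 | 12 | 10 | 8 |
| ∗ $D_9$ | 0 | −6 | −8 | 6 | 10 | 12 | 10 | 8 |
| ∗ $L_8$ | 0 | −14 | 0 | 6 | 10 | 12 | 10 | 8 |
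| ∗ $U_9$ | 2 | −14 | −9 | 6 | 19 | 12 | 10 | 8 |
| ∗ $R_4$ | 2 | −14 | −9 | 6 | 15 | 16 | 10 | 8 |
| ∗ $L_4$ | 2 | −14 | −9 | 2 | 19 | 16 | 10 | 8 |
| end of $P^3$ | 2 | −30 | −29 | −14 | 19 | 32 | 30 | 24 |
| $U_5$ | 4 | −30 | −29 | −14 | 14 | 32 | 35 | 24 |
| $D_5$ | 2 | −30 | −29 | −14 | 9 | 32 | 40 | 24 |
| $L_4$ | 2 | −30 | −29 | −18 | 13 | 32 | 40 | 24 |
| $U_{13}$ | 4 | −30 | −29 | −18 | 0 | 32 | 53 | 24 |

The final word $G^{\rm rev}$ changes only coordinates $3,\dots,7$. It lowers coordinate $3$ monotonically from $32$ to $18$. The total change over $S$, in coordinates $-3,\dots,7$, is

$$\Delta=(-12,-20,-30,-29,-18,\,0,\,18,\,29,\,30,\,20,\,12).$$

The *displacement* $d$ of a step of $S$ is its centre minus the initial state. Since $S$ is a palindrome, the displacements $d$ and $d^*$ of steps $s$ and $613-s$ satisfy

$$d^*_{4-i}=\Delta_{4-i}+d_i. \tag{3.1}$$

### 3.2 Bounds for the displacements

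Define two nondecreasing, even-valued functions on the integers in $[-29,29]$. The function $F$ is odd, meaning $F(-x)=-F(x)$, and

$$F(x)=\begin{cases}0&0\le x\le2,\\ 2&3\le x\le 8,\\ 6&9\le x\le18,\\ 14&19\le x\le28,\\ 18&x=29,\end{cases}\qquad\qquad H(x)=\begin{cases}-6&-29\le x\le-20,\\ 2&-19\le x\le-10,\\ 10&-9\le x\le0,\\ 18&1\le x\le29.\end{cases}$$

They satisfy

$$H-24\le F\le H. \tag{3.2}$$

**Lemma 3.2.1.** *The displacement $d$ of any step of $S$ has the following properties.*

(i) *We have $|d_0|\le29$ and*

$$H(d_0)-24\ \le\ d_{-1}\ \le\ F(d_0)\ \le\ d_1\ \le\ H(d_0).$$

(ii) *We have $d_{-3}\in[-12,0]$, $d_{-2}\in[-20,0]$, $d_{-1}\in[-30,6]$, $d_1\in[-18,18]$, $d_2\in[0,19]$ and $d_3\in[0,36]$.*

(iii) *If $d_{-2}>-20$, then $d_{-1}\ge-6$. If $d_{-2}=-20$, then $d_{-3}=-12$.*

(iv) *If $d_{-2}=0$, then $d_{-3}=0$, and no step up to and including this one is incident with $-2$. If $d_2=0$, then either $d_1=-18$, or no step up to and including this one is incident with $2$.*

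*Proof.* Parts (i) and (ii) are checked one row at a time in Tables 1 and 2, using Remark 3.1.2. For instance, $U_7$ has $d_0\in[9,16]$, $d_{-1}\in[2,6]$ and $d_1=6$, while $F=6$ and $H=18$ on this interval. Throughout $G^{\rm rev}$ we have $(d_{-1},d_0,d_1,d_2)=(-30,-29,-18,0)$.

Coordinate $-2$ leaves $0$ during $D_3$ and never returns. It first reaches $-20$ during $U_3$, and then stays there. Coordinate $2$ leaves $0$ during the first $U_{13}$, and returns to $0$ only during the second. These observations and the tables give (iii) and (iv). ∎

### 3.3 Robustness of $S$

**Proposition 3.3.1.** *The words $S$ and $\overline S$ are robust.*

*Proof.* By reflection, it is enough to treat $S$.

We first show that its run is clear above and below every even index. Only the indices $-2,0,2,4,6$ matter. By (3.1), being clear above $m$ is equivalent to being clear below $4-m$. The run is clear below $-2$ because coordinate $-3$ never increases.

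This leaves four cases. Table 3 lists their ascents or descents in order, in the form $[x_1,x_2];\eta$, measured from the initial state. The parameter $q$ takes the values $0,1,2$.

**Table 3.**

| case | ascents or descents |
|---|---|
| above $-2$ | $[-3,-1];-2\quad[-11,-7];-2\quad[-11,-7];2\quad[-19,-17];-2$ |
| above $0$ | $[-2,8];2\quad[4,16];6\quad[12,16];10\quad[12,24];14$, then $[-8-10q,-10q];6-8q$ |
| below $0$ | $[-2,0];0\quad[4,8];-2\quad[12,16];2\quad[12,16];-2\quad[-8,24];-6\quad[-18,0];-14\quad[-28,-10];-22\quad[-29,-20];-30$ |
| below $2$ | $[9,13];14\quad[15,19];14$, then for each $q$ the three descents $[1,19];10-8q\quad[1,5];6-8q\quad[15,19];6-8q$, and finally $[9,19];-14\quad[0,13];-18$ |

For each entry, the two conditions of Definition 2.2.1 can be read from Tables 1 and 2 with Remark 3.1.2. For example, take the descent $[4,8];-2$ at $0$. The earlier steps with $d_0\ge4$ lie in $U_5$, where $d_{-1}\ge-2$. The later steps with $d_0\le8$ lie in the next $D_5$ or after $G$, and there $d_{-1}\le-2$.

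By Lemma 2.2.2, any minimal conflict $(i,j)$ between steps $s<s'$ has $i$ and $j$ even. Thus $-2\le i<j\le6$, and by (3.1) we may assume that $i+j\le4$.

During $G$, coordinates $2$, $4$ and $6$ are even and equal to their minima over $S$. After $G$, coordinate $-2$ is constant and even. So one of the following holds:

- $(i,j)=(-2,0)$;
- $i=0$, and $s$ comes after $G$.

Consider the steps that cross the edge $\{i+2,i+3\}$. In the first case they have $d_{-2}\in\{0,-6,-14,-20\}$. In the second case they have $d_0\in\{11,1,-9,-19,-29\}$. The tables show that, at each such step, coordinate $i$ is at most all its earlier values and at least all its later values. (In the second case we consider only the steps after $G$.) It is also even, since the token is not at $i$.

As $i$ rises, none of the steps $s,\dots,s'$ crosses this edge. By Lemma 2.1.1(ii), one of them is incident with $i$, so the token is at most $i+2$ throughout. Hence $j=i+2$, and coordinate $j$ does not decrease. It can then fall only if $s$ and $s'$ enter and leave a single visit to $j$. But then neither step is incident with $i$, a contradiction. ∎

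## 4. The inductive step

Let $\varphi$ be the substitution $1\mapsto S$, $0\mapsto\overline S$. In this section we compare steps that come from different letters. The arguments in §4.1 and §4.2 follow the plan of [5, §3.4], with step functions replacing constant bounds. The argument in §4.3 deals with conflicts that have no counterpart there.

### 4.1 Segments

Define a linear map $T$ by

$$Te_p=12e_{4p-3}+20e_{4p-2}+30e_{4p-1}+29e_{4p}+30e_{4p+1}+20e_{4p+2}+12e_{4p+3}.$$

Its coefficients sum to $153$. It maps a state with token at $p$ to a state with token at $4p$, and $T(e_1-e_0)=\Delta$.

Fix a robust run of a word $w$, with states $v(0),v(1),\dots$, and run $\varphi(w)$ from $Tv(0)$. We call these runs *coarse* and *fine*, respectively. Coarse step $t$ is replaced by a *segment* of $612$ fine steps, leading from $Tv(t-1)$ to $Tv(t)$. The construction commutes with reflection and time reversal, because $T$ is symmetric and $S$ is a palindrome.

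Let $u$ be the state at a coarse visit to $p$, and let $z$ be a centre in the segment of a step that enters or leaves this visit. By reflection and (3.1), there is a displacement $d$ of $S$ such that

$$(z-Tu)_{4p+i}=\begin{cases}d_i&\text{for the letter $1$, leaving},\\ -d_{-i}&\text{for the letter $0$, leaving},\\ d_{-i}&\text{for the letter $1$, entering},\\ -d_i&\text{for the letter $0$, entering}.\end{cases} \tag{4.1}$$

**Lemma 4.1.1.** *If a coarse step has square $[\ell,\ell']$, then all squares of its segment lie in $[T\ell,T\ell']$.*

*Proof.* By symmetry, we may take the step from $e_0$ to $e_1$, whose square is $[0,2e_0+2e_1]$. Measured from $Te_0$, in coordinates $-3,\dots,7$, the image box has corners

$$(-12,-20,-30,-29,-30,-20,-12,0,0,0,0)\quad\text{and}\quad(12,20,30,29,54,60,72,58,60,40,24).$$

It contains every displacement, by Lemma 3.2.1 and (3.1). Since $T\ell$ and $T\ell'$ are even, the box contains the squares as well as their centres. ∎

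For the rest of Section 4, let $t<t'$ be coarse steps. Let $s$ and $s'$ be fine steps in their respective segments, with centres $z$ and $z'$.

### 4.2 Conflicts that meet a multiple of four

**Lemma 4.2.1.** *Suppose that the centres of $t$ and $t'$ have the same odd value $h$ in coordinate $p$. Then $4p+2$ and $4p+3$ do not fall. If $z'_{4p}\ge z_{4p}$, then $4p+1$ does not fall.*

*Proof.* List, in order, the coarse steps whose centres have value $h$ at $p$. These are the steps entering and leaving the visits to $p$ with $v_p=h$. For a fine centre in one of their segments, let $x$ be its coordinate $4p$ minus $29h$.

We separate consecutive segments in this list. Let $u$ be the state at one of the visits, and measure coordinates $4p+1,4p+2,4p+3$ from $Tu$. By (4.1), Lemma 3.2.1 and the oddness of $F$, these three coordinates are at most

$$(F(x),\,0,\,0)$$

in the entering segment, and at least these values in the leaving segment.

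Now let $u'$ be the state at the next listed visit. By Lemma 2.1.2, the three coordinates of $Tu'-Tu$ are at least $(24,40,60)$. Moreover, the step leaving $u$ and the step entering $u'$ have the same letter. Consider the triple

$$(H(x),\,20,\,36)\ \text{ if this letter is }1,\qquad (24-H(-x),\,20,\,12)\ \text{ if it is }0.$$

By (4.1) and Lemma 3.2.1, the segment leaving $u$ is bounded above by this triple, and the segment entering $u'$ is bounded below by it.

Each separating triple consists of nondecreasing, even-valued functions of $x$. By (3.2), the triples increase weakly along the list. So the triple that follows $t$ bounds $z$ from above and $z'$ from below. Its last two entries are constant, and its first entry is nondecreasing in $x$. The lemma follows. ∎

**Proposition 4.2.2.** *The steps $s$ and $s'$ have no minimal conflict $(i,j)$ for which $[i,j]$ contains a multiple of $4$.*

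*Proof.* By reflection, we may assume that $i\le4p<j$.

The map $T$ has nonnegative entries. By Lemma 4.1.1, some coarse index $p_1\le p$ that contributes to coordinate $i$ rises between $t$ and $t'$. Similarly, some coarse index $p_2\ge p$ that contributes to coordinate $j$ falls.

The coarse run is robust, so $p_1=p_2=p$. Hence $j\le4p+3$. Since $p$ both rises and falls, the centres of $t$ and $t'$ have the same odd value at $p$.

We have $z'_{4p}\ge z_{4p}$, either because $i=4p$ or by Lemma 2.1.1(i). Lemma 4.2.1 now shows that $j$ does not fall, a contradiction. ∎

### 4.3 Conflicts between consecutive multiples of four

Fix $p$. We assign a *reference state* $r$ to each coarse step as follows.

- If the step is incident with $p$, let $r$ be its endpoint with token at $p$.
- If it crosses $\{p+1,p+2\}$, let $r$ be its endpoint with token at $p+1$.
- Otherwise, let $r$ be either endpoint.

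Put $\alpha=r_p$ and $\sigma=r_p+r_{p+1}$. For a fine centre $z$ in the segment of this step, define $y$ and $\zeta$ by

$$z_{4p+1}=18\alpha+12\sigma+y,\qquad z_{4p+2}=20\sigma+\zeta .$$

Thus $y$ and $\zeta$ are coordinates of $z-Tr$. By (4.1) and Lemma 3.2.1, the possibilities are as follows.

| type | coarse step | $(y,\zeta)$ | range of $y$ | range of $\zeta$ |
|---|---|---|---|---|
| (a) | $p\to p+1$ | $(d_1,d_2)$ | $[-18,18]$ | $[0,19]$ |
| (b) | $p+1\to p$ | $(-d_1,-d_2)$ | $[-18,18]$ | $[-19,0]$ |
| (c) | $p-1\to p$ | $(d_{-1},d_{-2})$ | $[-30,6]$ | $[-20,0]$ |
| (d) | $p\to p-1$ | $(-d_{-1},-d_{-2})$ | $[-6,30]$ | $[0,20]$ |
| (e) | $p+1\to p+2$ | $(d_{-3},d_{-2})$ | $[-12,0]$ | $[-20,0]$ |
| (f) | $p+2\to p+1$ | $(-d_{-3},-d_{-2})$ | $[0,12]$ | $[0,20]$ |
| (g) | any other | $(0,0)$ | $0$ | $0$ |

The number $\alpha$ is odd exactly in types (a)–(d), and $\sigma$ is odd exactly in types (a)–(f). Lemma 3.2.1(iii) also gives:

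($*$) If $y<-18$, then $\zeta=-20$. If $\zeta=-20$, then $y\le6$, and in type (e) we have $y=-12$. The same statements hold with all signs and inequalities reversed, and with (f) in place of (e).

Unprimed symbols will refer to $s$ and $t$, and primed symbols to $s'$ and $t'$. Reference states lie in the coarse squares, so coarse robustness gives:

($**$) If $\sigma'\le\sigma$, then $\alpha'\le\alpha$. If $\sigma'<\sigma$ and $\alpha'=\alpha$, then $\alpha$ is even.

Indeed, in either excluded case, $p$ would rise and $p+1$ would fall.

**Lemma 4.3.1.** *If $\sigma'<\sigma$, then neither $4p+1$ nor $4p+2$ rises. If $\sigma'>\sigma$, then neither $4p+2$ nor $4p+3$ falls.*

*Proof.* Let $\epsilon(n)\in\{0,1\}$ be the parity of $n$. The table gives

$$|y|\le18\epsilon(\alpha)+12\epsilon(\sigma),\qquad|\zeta|\le20\epsilon(\sigma).$$

If $\sigma'<\sigma$, then $\sigma-\sigma'\ge\epsilon(\sigma)+\epsilon(\sigma')$. By ($**$), we also have $\alpha-\alpha'\ge\epsilon(\alpha)+\epsilon(\alpha')$. In each of the two coordinates, the even upper bound for $z'$ is therefore at most the even lower bound for $z$. This proves the first statement.

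A step across $\{p,p+1\}$ does not change $v_p+v_{p+1}$. So the reflection that interchanges $p$ and $p+1$ negates $\sigma$ for every step, and this gives the second statement. ∎

**Proposition 4.3.2.** *The steps $s$ and $s'$ have no minimal conflict $(i,j)$ with $4p<i<j<4p+4$.*

*Proof.* By reflection, we may assume that $i=4p+1$. Lemma 4.3.1 gives $\sigma'=\sigma$. We have $\zeta'\le\zeta$, either because $j=4p+2$ or by Lemma 2.1.1(i). By ($**$), $\alpha'\le\alpha$.

To reach a contradiction, it is enough to show that

$$y'-y\le18(\alpha-\alpha') \tag{4.2}$$

using even bounds on $y$ and $y'$, for then $4p+1$ does not rise. This is clear if $\sigma$ is even, so assume that $\sigma$ is odd.

*Case 1: $\alpha-\alpha'\ge2$.* If $y<-18$, then ($*$) gives $\zeta=-20$. Hence $\zeta'=-20$ and $y'\le6$. As $y\ge-30$, inequality (4.2) holds. The case $y'>18$ is symmetric. Otherwise $y\ge-18$ and $y'\le18$, and (4.2) holds again.

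*Case 2: $\alpha-\alpha'=1$.* By time reversal, we may assume that $\alpha$ is odd. Then $t'$ has type (e) or (f).

If $y<-18$, then $\zeta=\zeta'=-20$, so $y'=-12$ and (4.2) holds. It also holds if $y\ge-18$ and $y'\le0$.

Suppose then that $y'>0$. Now $t'$ has type (f), and $\zeta'>0$ by Lemma 3.2.1(iv). So $\zeta>0$, and $t$ has type (a) or (d). In type (d) we have $y\ge-6$ and $y'\le12$, which gives (4.2). In type (a), the steps $t$ and $t'$ end at two different visits to $p+1$ whose states agree in coordinates $p$ and $p+1$. This contradicts Lemma 2.1.2.

*Case 3: $\alpha'=\alpha$.* The two reference states agree in coordinates $p$ and $p+1$. By Lemma 2.1.2, they belong to the same visit, which $t$ enters and $t'$ leaves.

If $\alpha$ is even, the types are (f) and (e), and $y\ge0\ge y'$.

If $\alpha$ is odd, then $t$ has type (b) or (c), and $t'$ has type (a) or (d). Thus $\zeta\le0\le\zeta'$, and so $\zeta=\zeta'=0$. By ($*$), both $y$ and $y'$ lie in $[-18,18]$. Hence (4.2) holds if $y=18$ or $y'=-18$. Otherwise, Lemma 3.2.1(iv) and its time reversal show that none of the steps $s,\dots,s'$ is incident with $4p+2$. This contradicts Lemma 2.1.1(ii). ∎

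### 4.4 Preservation of robustness

**Theorem 4.4.1.** *If $w$ is robust, then so is $\varphi(w)$.*

*Proof.* Two fine steps in the same segment have no conflict, by Proposition 3.3.1. Two fine steps in different segments have no minimal conflict, by Propositions 4.2.2 and 4.3.2, and hence have no conflict at all. ∎

## 5. Applications and questions

We now iterate $\varphi$ and count the pseudolines that are needed.

### 5.1 The lower bound

Recall that $\gamma=\log612/\log153$.

**Theorem 5.1.1.** *For $1\le k\le n/2$, we have*

$$\mathcal M(k,n)\ge\frac1{90}\,n\,k^{\gamma-1}.$$

*In particular, for even $n$ there are simple arrangements of $n$ pseudolines with $\Omega(n^{\gamma})$ halving crossings.*

*Proof.* The word $1$ is robust. By Theorem 4.4.1, so is $\varphi^j(1)$ for every $j\ge0$. Put $r=153^j$, so that this word has length $612^j=r^\gamma$.

Run it from $T^je_0$, a state with coordinate sum $r$. By Lemma 4.1.1 and induction, all its states lie in the box $[0,T^j(2e_0+2e_1)]$, whose upper corner has coordinate sum $4r$. Lemma 1.2.2 therefore gives a separated sequence of $r^\gamma+1$ subsets of size $r$ in a set of size $4r$.

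Suppose that $k\ge3$, and choose $j$ with $3r\le k<459r$. Set aside $k-r$ elements of $\{1,\dots,n\}$. Among the remaining elements, take

$$g=\left\lfloor\frac{n-k+r}{4r}\right\rfloor$$

consecutive disjoint groups of size $4r$. Since $n-k\ge3r$, we have $g\ge1$, and so $g\ge n/(16r)$.

Place a copy of our sequence in each group, and concatenate the copies in increasing order of the groups. Adjoin the $k-r$ elements set aside to every member. The result is a separated sequence of $k$-subsets. By Lemma 1.2.1,

$$\mathcal M(k,n)\ \ge\ g\,r^\gamma\ \ge\ \frac n{16}\left(\frac{k}{459}\right)^{\gamma-1}\ \ge\ \frac1{90}\,n\,k^{\gamma-1}.$$

If $k\le2$, apply Lemma 1.2.1 to the sets $\{1,\dots,k-1\}\cup\{i\}$ for $k\le i\le n$. This gives $\mathcal M(k,n)\ge n-k\ge n/2$, which suffices. ∎

Gaetz, Gao, Jiradilok, Nenashev and Postnikov [3] proved that, for fixed $k$ and large $n$, we have $\mathcal M(k,n)=c_kn+p_k(n)$, where $c_k$ is rational and $p_k$ is periodic. Letting $n\to\infty$ in Theorem 5.1.1 gives the following.

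**Corollary 5.1.2.** *For every $k\ge1$, we have $c_k\ge k^{\gamma-1}/90$.* ∎

### 5.2 Concluding questions

Suppose that a substitution as in Section 4 replaces $4$ by $K$, with a linear map whose coefficients sum to $\Lambda$. It then yields the exponent $1+\log K/\log\Lambda$, so Dey's bound forces $\Lambda\ge K^3$. The pairs $(K,\Lambda)$ attained in [5] and here are $(2,13)$ and $(4,153)$. We do not know whether $153$ is the least possible value when $K=4$.

**Problem 5.2.1.** Determine the infimum of $\log\Lambda/\log K$ over all substitutions of this kind that preserve robustness.

If this infimum were $3$, the next question would have a negative answer.

**Question 5.2.2.** Is there an $\varepsilon>0$ such that every simple arrangement of $n$ pseudolines has $O(n^{4/3-\varepsilon})$ halving crossings?

## References

[1] T. K. Dey, *Improved bounds for planar $k$-sets and related problems*, Discrete Comput. Geom. **19** (1998), 373–382.

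[2] P. Erdős, L. Lovász, A. Simmons and E. G. Straus, *Dissection graphs of planar point sets*, in A Survey of Combinatorial Theory, North-Holland, 1973, 139–149.

[3] C. Gaetz, Y. Gao, P. Jiradilok, G. Nenashev and A. Postnikov, *Repeatable patterns and the maximum multiplicity of a generator in a reduced word*, Combinatorial Theory **4**(2) (2024); arXiv:2204.03033.

[4] Q. Gu, *Planar $k$-sets and halving lines: the exponent is one*, preprint, December 2026, as reported in [5].

[5] A. F. Holmsen and D. Lee, *A polynomial lower bound for halving pseudolines*, preprint, arXiv:2612.34200, 2026.

[6] M. M. Klawe, M. S. Paterson and N. J. Pippenger, *Inversions with $n^{1+\Omega(1/\sqrt{\log n})}$ transpositions at the median*, unpublished manuscript, 1982.

[7] B. Leclerc and A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, in Kirillov's Seminar on Representation Theory, Amer. Math. Soc. Transl. Ser. 2 **181** (1998), 85–108.

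[8] L. Lovász, *On the number of halving lines*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. **14** (1971), 107–108.

[9] OpenAI, *A power saving for planar halving lines*, preprint, September 2026, github.com/openai/math.

[10] M. Sharir and S. Smorodinsky, *Extremal configurations and levels in pseudoline arrangements*, in WADS 2003, Lecture Notes in Computer Science **2748**, 2003, 127–139.

[11] H. Tamaki and T. Tokuyama, *A characterization of planar graphs by pseudo-line arrangements*, Algorithmica **35** (2003), 269–285.

[12] G. Tóth, *Point sets with many $k$-sets*, Discrete Comput. Geom. **26** (2001), 187–194.
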